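# A Subexponential Randomized Algorithm for Vertex Cover Above the Lovász–Plummer Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Every vertex cover of a graph has size at least $2\lambda-\nu$, where $\lambda$ is the optimum of the LP relaxation and $\nu$ is the matching number. We study VERTEX COVER with the parameter $\ell=k-(2\lambda-\nu)$. This parameter is at most each of $k$, $k-\nu$ and $k-\lambda$, and the best known running time for it is $O^*(3^\ell)$. For every $D\ge2$, we give a randomized algorithm that solves the problem with $O^*(2^{O(\ell/D)})$ calls to 3-SAT on formulas with $\ell D^{O(1)}$ clauses. The recently announced subexponential algorithms for 3-SAT then yield a running time of $O^*(2^{O(\ell/(\log\ell)^c)})$ for an absolute constant $c>0$. The same bound follows for ALMOST 2-SAT, ODD CYCLE TRANSVERSAL and EDGE BIPARTIZATION. The main tool is a sparsification theorem for hitting set problems in which the cost of a solution is its rank in a cotransversal matroid.

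**2012 ACM Subject Classification** Theory of computation, Parameterized complexity and exact algorithms

## 1 Introduction

The fastest branching algorithms for VERTEX COVER measure progress against a lower bound. Harris and Narayanaswamy [6] reached $O^*(1.25284^k)$ by tracking both the solution size $k$ and its distance from the LP optimum. Clinch, Gaspers, He, Mackenzie and Zhang [4] improved this to $O^*(1.25281^k)$ with computer-generated randomized rules. These works raise the question of how quickly the gap between a lower bound and the optimum can be closed. We show that it can be closed in time subexponential in the gap, even for a lower bound stronger than the LP.

**Vertex Cover above a lower bound**

Given a graph $G$ and an integer $k$, VERTEX COVER asks whether the vertex cover number $\tau$ is at most $k$. The standard lower bounds satisfy $\nu\le\lambda\le2\lambda-\nu\le\tau$, and the strongest of them is due to Lovász and Plummer [15]. The problem can be solved in $O^*(2.3146^{k-\lambda})$ time [14], and in $O^*(3^\ell)$ time for $\ell=k-(2\lambda-\nu)$ [5].

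The parameter $k-\lambda$ captures cut problems such as ALMOST 2-SAT. The parameter $\ell$ also captures 3-HITTING SET. To see this, take one vertex per element, join the three elements of each triple to the three corners of a new triangle, and attach a pendant triangle to each element. Then $\tau-(2\lambda-\nu)$ is the size of a minimum hitting set, while $\tau-\lambda$ grows with the number of triples.

**Subexponential algorithms**

Two recent manuscripts [2, 20] refute the Exponential Time Hypothesis. Since VERTEX COVER has a kernel with $2k$ vertices, they give an algorithm subexponential in $k$. Kundu et al. [12] record this consequence and extend it to $d$-HITTING SET and other problems. The argument does not apply to $\ell$. The known kernel [10] has size polynomial in $\ell$, whereas the new SAT algorithms gain only a factor $\sqrt{\log}$ in the exponent.

**Key contributions**

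1. **Sparsification with respect to rank.** Suppose that a flat of rank $\kappa$ in a cotransversal matroid meets every member of a family of sets of bounded size. With probability about $2^{-\kappa/D}$, we replace the family by $\kappa D^{O(1)}$ sets that imply it and are still met by the flat (Theorem 7). The flat may have far more than $\kappa$ elements.
2. **A reduction to sparse 3-SAT.** VERTEX COVER reduces to $O^*(2^{O(\ell/D)})$ formulas with $\ell D^{O(1)}$ clauses (Theorem 12). This result is unconditional.
3. **Subexponential running times.** Combining the reduction with [2, 20] gives the bounds in Table 1. Because the dependence on $D$ is polynomial, a running time $O^*(2^{\ell^{1-\varepsilon}})$ is possible for some $\varepsilon>0$ exactly when the analogous bound is possible for 3-SAT (Corollary 15).

| Problem | Parameter | New Bound | Previous Bound |
|---|---|---|---|
| VERTEX COVER | $\ell=k-(2\lambda-\nu)$ | $O^*(2^{O(\ell/(\log\ell)^c)})$ | $O^*(3^\ell)$ [5] |
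| | $\mu=k-\lambda$ | $O^*(2^{O(\mu/(\log\mu)^c)})$ | $O^*(2.3146^\mu)$ [14] |
| | $k$ | — | $O^*(2^{O(k\log\log k/\sqrt{\log k})})$ [12] |
| ALMOST 2-SAT, ODD CYCLE TRANSVERSAL | $k$ | $O^*(2^{O(k/(\log k)^c)})$ | $O^*(2.3146^k)$ [14] |
| EDGE BIPARTIZATION | $k$ | $O^*(2^{O(k/(\log k)^c)})$ | $O^*(1.977^k)$ [21] |

**Table 1** New randomized bounds and the best previous bounds in the literature known to us.

*Remarks.* The new bounds, like the bound from [12], rely on the announced 3-SAT algorithms, which we use only through Theorem 1. The constant $c$ is very small, and the results are purely asymptotic. We do not improve the bound for the parameter $k$.

**Comparison to prior work**

Our proof draws on three lines of work. *(i) Matroids.* Kratsch and Wahlström [11] introduced the tensor argument for finding irrelevant vertices, and Lemma 11 is a local version of it. Meesum et al. [17] expressed VERTEX COVER above LP as a rank minimization problem and removed linearly dependent edges. Kratsch [10] showed that the odd components of a Gallai–Edmonds decomposition impose constraints of size three. These methods give polynomial size, and we need almost linear size. *(ii) Sparsification.* The lemma of Impagliazzo, Paturi and Zane [7] and its use in [12] measure progress by counting elements and sets. Such counts are unreliable here, since one unit of rank can make many constraints redundant. We work with a distribution over constraints instead. Our choice of a core for each set follows the spread method [1, 13], and our sampling arguments are in the style of Clarkson [3]. *(iii) Branching.* Our probes adapt the pushing of important separators [16]. The analysis in Lemma 10 is an instance of the randomized Measure & Conquer of [4].

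**Roadmap**

Section 2 fixes notation and tools. Section 3 presents the sparsification theorem, and Section 4 uses it to shrink instances of VERTEX COVER. Section 5 derives the running times, and Section 6 lists open problems. Proofs not given in the main text are in Appendix A.

## 2 Preliminaries

**Graph theory**

We write $n$ for the number of vertices, and $O^*$ hides factors polynomial in the input size. A *cover* is a vertex cover. Given a matching, $\bar v$ is the partner of a matched vertex $v$. A vertex is *exposable* if some maximum matching misses it. A graph is *reduced* if $|N(W)|>|W|$ for every nonempty independent set $W$. We use three classical facts [15, 19].

* **(F1)** A bipartite graph has $\tau=\nu$. Its exposable vertices lie in no minimum cover. A vertex lies in every minimum cover if and only if it has an exposable neighbor.
* **(F2)** In polynomial time one can find an independent set $W$ such that $N(W)$ can be matched into $W$ and $G-N[W]$ is reduced. Some minimum cover contains $N(W)$, and deleting $N[W]$ lowers each of $\tau,\lambda,\nu$ by $|N(W)|$. A reduced graph has $\lambda(G)=n/2$, and $\lambda(G-v)=(n-1)/2$ for every $v$.
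* **(F3)** In polynomial time one can find a set $X$ with the following properties. Every even component of $G-X$ has a perfect matching. Every odd component has one after deleting any single vertex. The number of odd components is $n+|X|-2\nu(G)$.

**Satisfiability**

▶ **Theorem 1** ([2, 20]; a special case of the statement in [9, Theorem 2.2]). *3-SAT on formulas with $L$ clauses can be solved deterministically in $2^{O(L/\sqrt{\log L})}$ time and polynomial space.*

**The matroid of a bipartite graph**

Let $H$ be a bipartite graph with sides $I$ and $C$. For $S\subseteq C$, define
$$r(S)=|S|+\nu(H-S)-\nu(H).$$
This is the rank function of a *cotransversal matroid* [8]. Its closure is $\mathrm{cl}(S)=\{y: r(S\cup\{y\})=r(S)\}$, and $S$ is a *flat* if $S=\mathrm{cl}(S)$. The rank function of $H-Y_0$ is $S\mapsto r(S\cup Y_0)-r(Y_0)$, so deleting vertices of $C$ contracts them in the matroid.

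A matrix $A\in\mathbb Q^{I\times C}$ supported on the edges of $H$ is *generic* if every square submatrix whose support contains a perfect matching is nonsingular. Random entries from $\{1,\dots,2^{4n}\}$ are generic with probability at least $1-n8^{-n}$, by the Schwartz–Zippel lemma. Each reduction below draws at most $n$ matrices. Assuming that all of them are generic therefore costs only a constant factor in the success probability, and we make this assumption.

Let $a_y$ be the image of the $y$-th unit vector in $\mathbb Q^C/\mathrm{rowspace}(A)$. The vectors $a_y$ with $y\in S$ span a space of dimension $|S|+\mathrm{rank}\,A[I,C\setminus S]-\mathrm{rank}\,A=r(S)$.

Fix a maximum matching $M$ of $H$. For $F\subseteq C$, let
$$\mathrm{cov}(F)=F\cup\{u\in I: N(u)\not\subseteq F\},\qquad \partial F=\{y\in F: y\text{ is unmatched or }N(\bar y)\not\subseteq F\}.$$
The first set is the smallest cover of $H$ that meets $C$ in exactly $F$. We call the elements of $\partial F$ the *faults* of $F$.

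▶ **Lemma 2.** *Every $F\subseteq C$ satisfies $|\mathrm{cov}(F)|\ge\nu(H)+r(F)$ and $F\subseteq\mathrm{cl}(\partial F)$. If $F$ is a flat, then $|\mathrm{cov}(F)|=\nu(H)+r(F)$ and $|\partial F|=r(F)$.*

Given a graph $G$ with a cover $C$, we put $I=V(G)\setminus C$ and let $H$ consist of the edges between $I$ and $C$. Lemma 2 gives
$$\tau(G)=\nu(H)+\min\{r(Y): Y\subseteq C\text{ covers }G[C]\}.\tag{1}$$
The minimum is attained by a flat $Y$, and then $\mathrm{cov}(Y)$ is a minimum cover of $G$.

**Randomized reductions**

A *reduction* is a randomized polynomial-time algorithm that turns $G$ into a graph $G'$, together with a polynomial-time *lifting* from covers of $G'$ to covers of $G$. A lifting that fails to produce a cover returns $V(G)$. The reduction *succeeds* if $G'$ has the stated properties and minimum covers lift to minimum covers. It has *loss* $s$ if it succeeds with probability at least $2^{-s}n^{-O(1)}$. Throughout, $\kappa\ge1$ and $D\ge2$ are integers.

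## 3 Sparsification with Respect to Rank

In this section, $H$ is a bipartite graph and $d$ is a constant on which hidden constants may depend. We are given subsets of $C$ of size at most $d$, which an unknown flat of small rank must meet. We first need a notion of redundancy that can be tested efficiently.

▶ **Definition 3** (Generation). *View the vectors $a_y$ as linear forms in a polynomial ring, and let $\pi(S)=\prod_{y\in S}a_y$. A family $\mathcal G$ generates $S$ if $\pi(S)$ lies in the ideal generated by $\{\pi(S'):S'\in\mathcal G\}$.*

Generation is transitive. Since the polynomials are homogeneous of degree at most $d$, it can be tested by solving a linear system of polynomial size.

▶ **Lemma 4.** *If $\mathcal G$ generates $S$, then every flat that meets all members of $\mathcal G$ meets $S$.*

### 3.1 Probes

Suppose that an unknown flat $Y$ contains $y$. If $y$ is not a fault of $Y$, then $Y$ also contains $N(\bar y)$. Algorithm 1 repeats this inference, and it records in a *risk set* $R$ the vertices that it assumed not to be faults. It makes no such assumption about vertices in a given set $B$ of *hubs*.

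**Algorithm 1** `Probe`$(S,B,D)$

1. $F\leftarrow\mathrm{cl}(S)$; $R\leftarrow\emptyset$.
2. If $r(F)\ge D$, return (*heavy*, $F$, $R$).
3. If $\partial F\subseteq B$, return (*light*, $F$, $R$).
4. Let $y$ be the first vertex of $\partial F\setminus B$ in a fixed order, and add $y$ to $R$.
5. If $y$ is unmatched, return (*dead*, $F$, $R$).
6. $F\leftarrow\mathrm{cl}(F\cup N(\bar y))$; go to line 2.

▶ **Lemma 5.** *The output satisfies $S\subseteq F$, $R\cap B=\emptyset$ and $|R|\le D$. If $Y\supseteq S$ is a flat with $R\cap\partial Y=\emptyset$, then the probe is not dead and $F\subseteq Y$.*

### 3.2 Certification

The next lemma starts from weighted constraints, of which a small fraction may be false. It produces a short list of true constraints that generate most of the weight. Allowing false constraints is what permits an induction on $d$.

▶ **Lemma 6** (Certification). *For every $d\ge0$ there are a constant $c_d\in(0,1]$ and a randomized algorithm with the following property. The input consists of $H$, $\kappa$, a number $\delta\in(0,1)$, and nonnegative weights $w(S)$ of total at most $1$ on subsets of $C$ of size at most $d$. The running time is polynomial in the input size, $\kappa$ and $1/\delta$.*

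*Let $Y$ be any flat with $r(Y)\le\kappa$ such that the sets missing $Y$ have total weight at most $\delta$. With probability at least $2^{-O(\kappa\delta^{c_d}+1)}$, the output is a family $\mathcal G$ of $O(\kappa/\delta)$ sets of size at most $d$ such that*

* *$Y$ meets every member of $\mathcal G$, and*
* *the sets not generated by $\mathcal G$ have total weight $O(\delta^{c_d})$.*

The algorithm has four steps. It first contracts heavy probes that lie in $Y$ until they become rare, after which most constraints can be expressed through few hubs. It then shortens the constraints on hubs, apart from a sparse remainder. Next, it certifies the shorter constraints recursively. Modulo these, most of the original constraints lie in a space of small dimension, so a small random sample spans most of them.

### 3.3 Sparsification

Repeated certification handles all constraints.

▶ **Theorem 7.** *For every $d$ there are a constant $b$ and a randomized polynomial-time algorithm with the following property. Given $H$, $\kappa$, $D$ and a family $\mathcal F$ of subsets of $C$ of size at most $d$, it outputs a family $\mathcal G$ of at most $\min(|\mathcal F|,\kappa D^b)$ such sets. Let $Y$ be any flat with $r(Y)\le\kappa$ that meets every member of $\mathcal F$. With probability at least $2^{-\kappa/D}n^{-O(1)}$, the flat $Y$ meets every member of $\mathcal G$, and $\mathcal G$ generates every member of $\mathcal F$.*

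## 4 Reduction Framework

We shrink an instance in three stages, which remove odd components, edges and vertices in turn.

### 4.1 Removing odd components

The Lovász–Plummer bound can exceed the matching number greatly when the decomposition (F3) has many odd components. Whether such a component can be covered at its minimum possible cost depends on constraints of size three on $X$. Theorem 7 lets us discard all but a few components.

▶ **Lemma 8.** *Given $G$, $\kappa$ and $D$ with $\tau(G)\le2\lambda(G)-\nu(G)+\kappa$, there is a reduction with loss $\kappa/D$ to a graph $G'$ with $\tau(G')-\nu(G')\le\kappa D^{O(1)}$.*

### 4.2 Removing edges

Iterative compression [22] will supply a cover $C$ with small $r(C)$. By (1), the edges inside $C$ are constraints of size two on a flat of small rank.

▶ **Lemma 9.** *Given $G$, $\kappa$, $D$ and a cover $C$ with $r(C)\le\kappa$, there is a reduction with loss $\kappa/D$ to a graph $G'$ with a cover $C'$ such that $r(C')\le\kappa$ in $G'$ and $G'[C']$ has $\kappa D^{O(1)}$ edges.*

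### 4.3 Removing vertices

The graph is now bipartite apart from a few edges, but it may still be large. We branch as long as there are many heavy probes with disjoint risk sets.

▶ **Lemma 10.** *Suppose we are given $G$, $\kappa$, $D$, a cover $C$ with $r(C)\le\kappa$, and a set $P\subseteq C$ of size at most $\kappa$ containing both ends of every edge inside $C$. There is a reduction with loss $O(\kappa\log D/D)$ to an induced subgraph, to which we restrict $I,C,H,P$, equipped with the following structure.*

* *A matching $M$ of $H$ saturates $I$ and leaves at most $2\kappa$ vertices unmatched.*
* *At most $2D^2\kappa$ edges of $M$ are marked as* protected, *including all those that meet $P$.*
* $(*)$ *For the end $s\in I$ of each protected edge there is a set $F_s\subseteq C$ such that $N(s)\subseteq F_s$, $|\partial F_s|<D$, and $\partial F_s$ meets no unprotected edge of $M$.*

To *fold* an unprotected edge $uy\in M$, delete $u$ and $y$ and join every vertex of $N(u)\setminus\{y\}$ to every vertex of $N(y)\setminus\{u\}$. Property $(*)$ lets us fold all but a few edges.

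▶ **Lemma 11.** *Given the structure of Lemma 10, there is a reduction with loss $0$ to a graph with at most $5D^4\kappa$ vertices.*

### 4.4 Algorithm overview

Algorithm 2 combines the three stages. Its parameters are set in Section 5.

**Algorithm 2** `Cover`$(G,\kappa,D)$

1. Apply Lemma 8 to obtain $G'$, and let $\kappa_1$ be the promised bound on $\tau(G')-\nu(G')$.
2. Compute a maximum matching $e_1,\dots,e_t$ of $G'$. Let $G_i$ be $G'$ without the ends of $e_{i+1},\dots,e_t$, and let $W_0=\emptyset$.
3. For $i=1,\dots,t$:
   * Take the cover $C=W_{i-1}\cup e_i$ of $G_i$. Give up if $r(C)>2\kappa_1+2$.
   * Repeatedly apply Lemmas 9, 10 and 11, solve the resulting graph using 3-SAT, and lift the solution. Let $W_i$ be the smallest cover of $G_i$ found.
4. Lift $W_t$ to a cover of $G$.

## 5 Running Time Analysis

Let $\mathrm{sat}(L)$ be a nondecreasing bound on the time needed to solve 3-SAT with at most $L$ clauses, possibly with bounded error. We may assume $\ell\ge2$, since $\ell<0$ gives a no-instance and $\ell\in\{0,1\}$ can be handled by running the algorithm with $\kappa=2$.

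▶ **Theorem 12.** *There is a constant $a$ such that, for every $D\ge2$, VERTEX COVER has a randomized algorithm with running time $O^*\big(2^{O(\ell/D)}\cdot\mathrm{sat}(\ell D^a)\big)$. It never accepts a no-instance, and it accepts a yes-instance with probability at least $2/3$.*

**Proof.** We run Algorithm 2 with $\kappa=\ell$. Suppose that the instance is a yes-instance and that line 1 succeeds, so $\tau(G')\le t+\kappa_1$ with $\kappa_1=\ell D^{O(1)}$.

The graph $G_0$ has no edges, and $\tau(G_i)\le\tau(G')-(t-i)\le i+\kappa_1$. If $W_{i-1}$ is a minimum cover of $G_{i-1}$, then $|C|\le i+\kappa_1+1$. At most $\kappa_1+1$ of the edges $e_1,\dots,e_i$ then lie inside $C$, and the others are edges of $H$. Hence $r(C)=|C|-\nu(H)\le2\kappa_1+2$, and the algorithm does not give up.

Each of Lemmas 9–11 is applied with a parameter $\kappa'\le\ell D^j$ for some constant $j$. We use $D^{j+2}$ in place of $D$ in that application, so its loss is $O(\ell/D)$ and its output bound is again $\ell D^{O(1)}$. We abandon any trial whose final graph exceeds the promised $n'=\ell D^{O(1)}$ vertices.

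To solve the final graph, branch on vertices of degree at least $\Delta$. This gives $2^{O(n'\log\Delta/\Delta)}$ graphs of maximum degree below $\Delta$, which is $2^{O(\ell/D)}$ for a suitable $\Delta=D^{O(1)}$. For each of them, one clause per edge and an adder circuit express the existence of a cover of a given size with $O(n'\Delta)\le\ell D^a$ clauses. Polynomially many SAT calls find a minimum cover.

After $O^*(2^{O(\ell/D)})$ trials in each round of line 3, all the covers $W_i$ are minimum with probability at least $1/2$. We repeat Algorithm 2 $O^*(2^{\ell/D})$ times to make up for the loss in line 1, and accept if we find a cover of size at most $k$. ◀

▶ **Theorem 13.** *There is a constant $c>0$ such that VERTEX COVER has a randomized algorithm with one-sided error that runs in $O^*(2^{O(\ell/(\log\ell)^c)})$ time and polynomial space.*

**Proof.** Apply Theorems 1 and 12 with $c=1/(2a+2)$ and $D=\max(2,\lceil(\log\ell)^c\rceil)$. Then $\ell D^a/\sqrt{\log\ell}=O(\ell/D)$. All trials reuse the same space. ◀

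▶ **Corollary 14.** *The bound of Theorem 13 holds for VERTEX COVER with parameter $k-\lambda$ or $k-\nu$. It also holds for ALMOST 2-SAT, ODD CYCLE TRANSVERSAL and EDGE BIPARTIZATION, parameterized by the number of deletions.*

**Proof.** The first claim follows from $\ell\le k-\lambda\le k-\nu$. For the others, standard reductions (see [14]) give a graph with a perfect matching in which $\tau-\nu$ is the optimum number of deletions.

For ODD CYCLE TRANSVERSAL, take two copies of the graph and join corresponding vertices. For ALMOST 2-SAT, take one vertex per literal occurrence, and join occurrences that are complementary or share a clause. For EDGE BIPARTIZATION, first replace each edge $uv$ by the clauses $u\vee v$ and $\neg u\vee\neg v$. ◀

The Satisfiability Hypothesis asserts that the first statement below fails for deterministic algorithms. It and its randomized version have been proposed as replacements for ETH [18].

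▶ **Corollary 15.** *The following are equivalent for bounded-error randomized algorithms.*

1. *For some $\varepsilon>0$, 3-SAT with $L$ clauses can be solved in $2^{O(L^{1-\varepsilon})}$ time.*
2. *For some $\varepsilon>0$, VERTEX COVER can be solved in $O^*(2^{O(\ell^{1-\varepsilon})})$ time.*

**Proof.** Given the first statement, apply Theorem 12 with $D=\lceil\ell^\gamma\rceil$, where $\gamma>0$ satisfies $(1+a\gamma)(1-\varepsilon)<1$. Conversely, the textbook reduction from 3-SAT produces an instance with $\ell\le k=O(L)$. ◀

## 6 Conclusion

We have shown that the gap between the Lovász–Plummer bound and the vertex cover number behaves like the size of a 3-CNF formula, up to a polynomial trade-off. Any further improvement for 3-SAT carries over through Theorem 12.

Three questions remain. The first is whether $c$ can be brought close to $1/2$, matching the known bound for the parameter $k$. The second is derandomization, since we use randomness both to represent matroids and to avoid faults. The third is which other matroids admit an analogue of Theorem 7. Only the probes use the bipartite graph, and the rest of that proof works in any linear matroid.

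## A Proofs

**Proof of Lemma 2.** The set $\mathrm{cov}(F)\setminus F$ covers $H-F$, so $|\mathrm{cov}(F)|\ge|F|+\nu(H-F)=\nu(H)+r(F)$.

Let $Q=F\setminus\partial F$, and let $\bar Q$ be the set of its partners. The rows of $A$ indexed by $\bar Q$ are supported in $F$, and $A[\bar Q,Q]$ is nonsingular. These rows therefore express each $a_y$ with $y\in Q$ through the vectors of $\partial F$. Hence $F\subseteq\mathrm{cl}(\partial F)$.

Now let $F$ be a flat. Every $y\in C\setminus F$ raises the rank, so it is exposable in $H-F$. By (F1), a minimum cover of $H-F$ lies in $I$, and so it equals $\mathrm{cov}(F)\setminus F$. This gives $|\mathrm{cov}(F)|=\nu(H)+r(F)$. The set $\mathrm{cov}(F)$ meets every edge of $M$, and each fault is unmatched or has its partner in $\mathrm{cov}(F)$. Thus $|\partial F|\le r(F)$, and equality holds because $\partial F$ spans $F$. ◀

**Proof of Lemma 4.** Let $Y$ be such a flat. The ideal generated by the linear forms $a_y$ with $y\in Y$ is prime and contains $\pi(S)$. It therefore contains $a_y$ for some $y\in S$. This form lies in the span of the vectors of $Y$, so $y\in Y$. ◀

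**Proof of Lemma 5.** Line 6 raises $r(F)$, because $F$ is a flat and $N(\bar y)\not\subseteq F$. Hence line 4 runs at most $D$ times. Initially $F\subseteq Y$. While this holds, the vertex $y$ of line 4 lies in $Y\setminus\partial Y$. It is therefore matched with $N(\bar y)\subseteq Y$, and line 6 preserves $F\subseteq Y$. ◀

**Proof of Lemma 6.** We use induction on $d$ and call a set *false* if it misses $Y$. For $d=0$ the only set is false, so we output $\emptyset$ and take $c_0=1$.

Let $d\ge1$, and put
$$\alpha=\lceil(d+1)/c_{d-1}\rceil,\qquad\beta=(5\alpha+2)d+2,\qquad D=\lfloor\delta^{-1/\beta}\rfloor,\qquad\eta=D^{-\alpha},$$
$$m=\kappa/\eta^2,\qquad N=dDm,\qquad p=\kappa/(DN),\qquad\theta=1/(p\eta^3).$$
Then $\delta\le\eta^2$ and $N\theta^{d-1}\le d^d\kappa D^{\beta-2}$.

If $D$ is below a suitable constant, the empty family suffices. Otherwise we achieve success probability $2^{-O(\kappa\log D/D+1)}$ and leave weight $O(1/D)$ ungenerated. This proves the lemma with $c_d=1/(2\beta)$. To *sample* means to pick $S$ with probability $w(S)$, and to pick nothing with the remaining probability.

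*Step 1: hubs and contraction.* We maintain a set $Y_0$, initially empty. On a successful run it is independent in the matroid and contained in $Y$. Probes and faults in this step refer to $H-Y_0$, where $Y\setminus Y_0$ is a flat of rank $r(Y)-|Y_0|$.

Given hubs $B$, probe $\{y\}$ for each $y\in S\setminus Y_0$, and let $R_B(S)$ be the union of the risk sets. Call $S$ *risky* if $R_B(S)$ contains a fault of $Y\setminus Y_0$. Call $S$ *lucky* if one of its probes is heavy and returns a subset of $Y$.

To choose the hubs, sample $S_1,\dots,S_m$ and let $B_0=\emptyset$ and $B_i=B_{i-1}\cup R_{B_{i-1}}(S_i)$. Take $B=B_i$ for a uniformly random $i\in\{0,\dots,m-1\}$, so that $|B|\le N$. The sets $R_{B_{i-1}}(S_i)$ are pairwise disjoint, and there are at most $\kappa$ faults. The expected weight of the risky sets for $B$ is therefore at most $\kappa/m=\eta^2$. With probability at least $1/2$, it is at most $2\eta^2$.

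Now toss a coin. On heads, go to Step 2. On tails, sample a set and probe a random element of it. If the probe is heavy and returns $F$, add $\partial F$ to $Y_0$ and restart Step 1. Otherwise give up.

If the lucky sets have weight at most $\eta^2$, we want heads. If not, then with probability at least $\eta^2/(2d)$ we add at least $D$ elements of $Y$ to $Y_0$. This can happen at most $\kappa/D$ times. So with probability at least $\frac14(\eta^2/4d)^{\lfloor\kappa/D\rfloor}$, we reach Step 2 with $Y_0\subseteq Y$, $|Y_0|\le\kappa$, risky weight at most $2\eta^2$ and lucky weight at most $\eta^2$.

*Step 2: tokens and shortening.* Let $S$ be disjoint from $Y_0$. A *token* of $S$ is a subset of $B$ obtained by choosing one element of $\partial F$ from each light probe of $S$. Sets that meet $Y_0$ have no tokens. Each set has at most $D^d$ tokens, and a token is *full* if it has $d$ elements.

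By Lemma 2, an element with a light probe lies in $\mathrm{cl}(Y_0\cup\partial F)$. Expanding the product $\pi(S)$ gives the following statement.

> **(†)** Modulo the ideal of $\{a_y:y\in Y_0\}$, the polynomial $\pi(S)$ is a sum of multiples of the polynomials $\pi(T)$ of its tokens. For full tokens the multipliers are scalars.

Suppose that $S$ has tokens and is not false, risky or lucky. By Lemma 5, an element of $S\cap Y$ has a light probe with $\partial F\subseteq Y$. Hence no token of $S$ is false.

Give each token $T$ the weight $w'(T)=D^{-d}\sum w(S)$, summed over the sets $S$ that have it as a token, and discard tokens of weight zero. The total weight is at most $1$. The false tokens have weight at most $\delta+3\eta^2\le4\eta^2$.

For a set $h$, let $w^\uparrow(h)$ be the weight of the full tokens containing $h$. Note that $\sum_hw^\uparrow(h)\le2^d$. For each full token $T$, choose a nonempty *core* $h\subseteq T$ maximizing $w^\uparrow(h)\theta^{|h|}$, and call $T$ *sparse* if its core is $T$ itself. A sparse token satisfies $w'(T)\ge\theta^{1-d}w^\uparrow(\{x\})$ for every $x\in T$. Each hub thus lies in at most $\theta^{d-1}$ sparse tokens, so there are at most $N\theta^{d-1}$ of them.

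Let $\mathcal T_h$ be the class of full, non-sparse tokens with core $h$. We will replace either all $T\in\mathcal T_h$ by $h$, or each of them by $T\setminus h$. The choice depends on
$$q_h=\sum_{T\in\mathcal T_h:\ T\setminus h\text{ false}}\frac{w'(T)}{w^\uparrow(h)}.$$
To estimate it, put each hub into a set $B'$ independently with probability $p$, and guess $B'\setminus Y$ uniformly at random. If the guess is right, we can compute
$$\hat q_h=\sum_{T\in\mathcal T_h:\ T\setminus h\subseteq B'\setminus Y}p^{-|T\setminus h|}\,\frac{w'(T)}{w^\uparrow(h)},$$
whose expectation is $q_h$.

The terms for $T$ and $T'$ are independent unless $g=(T\cap T')\setminus h$ is nonempty. In that case their covariance is at most $p^{-|g|}w'(T)w'(T')/w^\uparrow(h)^2$. Since $h$ is the core of $T$, we have $w^\uparrow(h\cup g)\le\theta^{-|g|}w^\uparrow(h)$. Summing over $T$, then $g\subseteq T\setminus h$, then $T'\supseteq h\cup g$ gives
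$$\mathrm{Var}(\hat q_h)\le 2^d/(p\theta)=2^d\eta^3.$$

By Chebyshev's inequality, the classes with $|\hat q_h-q_h|>\eta$ have expected total weight at most $4^d\eta$. By Markov's inequality, with probability at least $1/2$ their weight is at most $4^{d+1}\eta$ and also $|B'|\le4\kappa/D$. The guess is then right with probability at least $2^{-4\kappa/D}$.

If $\hat q_h\ge2\eta$, replace every $T\in\mathcal T_h$ by $h$. Otherwise replace each $T\in\mathcal T_h$ by $T\setminus h$. For the classes whose estimate is accurate, we bound the false weight created.

* Suppose a class is replaced by a false core $h$. Then $q_h\ge\eta$, so at least an $\eta$ fraction of its weight was already false. Such classes have total weight at most $4\eta^2/\eta=4\eta$.
* Suppose a class is replaced by the sets $T\setminus h$. Its false weight is $q_hw^\uparrow(h)\le3\eta\,w^\uparrow(h)$, which sums to at most $3\cdot2^d\eta$.

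Keep the tokens that are not full, and set the sparse tokens aside. We obtain weights on sets of size at most $d-1$, with false weight $O(\eta)$.

*Step 3: recursion.* Apply the lemma for $d-1$ to these weights, in the original graph $H$ and with error bound $\Theta(\eta)$. With probability $2^{-O(\kappa/D+1)}$ we obtain a family $\mathcal G'$ of $O(\kappa/\eta)$ sets, none false. Every token contains its replacement, so the non-sparse tokens not generated by $\mathcal G'$ have $w'$-weight $O(\eta^{c_{d-1}})=O(D^{-d-1})$. The sets that have such a token therefore have $w$-weight $O(1/D)$.

Let $\mathfrak a$ be the ideal generated by $\mathcal G'$ and the singletons of $Y_0$. Let $\Lambda$ be the linear span of the polynomials of the sparse tokens. Call $S$ *good* if $\pi(S)\in\Lambda+\mathfrak a$. By (†), all sets are good except for weight $O(1/D)$.

*Step 4: sampling.* Take $s=\lceil\kappa/(D\delta)\rceil\ge\kappa D^{\beta-1}$ samples. None is false with probability at least $(1-\delta)^s=2^{-O(\kappa/D+1)}$, and we condition on this. The samples remain independent and identically distributed, and each set $S$ that is not false is drawn with probability at least $w(S)$.

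Let $u_i$ be the probability that the $i$-th sample is good and its polynomial lies outside the sum of $\mathfrak a$ and the span of the earlier good samples. The sequence $u_i$ is nonincreasing, and its sum is at most $\dim\Lambda$. For a hypothetical further sample, this gives
$$u_{s+1}\le N\theta^{d-1}/s\le d^d/D.$$
So with probability at least $1/2$, the sets that are good, not false and not generated by $\mathfrak a$ and the samples have weight at most $2d^d/D$.

Output the samples, $\mathcal G'$ and the singletons of $Y_0$. These are $O(\kappa/\delta)$ sets, none false, and they leave weight $O(1/D)$ ungenerated. Multiplying the success probabilities of the four steps gives the claimed bound. ◀

**Proof of Theorem 7.** While $|\mathcal F|=\kappa\Delta$ with $\Delta>D^b$, apply Lemma 6 with uniform weights on $\mathcal F$ and $\delta=\Delta^{-1/2}$. Replace $\mathcal F$ by the output together with the members of $\mathcal F$ that the output does not generate.

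On success, the new family is met by $Y$ and generates the old one. Its size is $O(\kappa\Delta^{1/2}+\kappa\Delta^{1-c_d/2})$, which is at most $\kappa\Delta/2$ when $b$ is large enough. If the size does not halve, we give up and return $\emptyset$.

There are $O(\log n)$ rounds, and the terms $\kappa\Delta^{-c_d/2}$ are dominated by a geometric series. All rounds therefore succeed with probability at least $2^{-O(\kappa D^{-bc_d/2}+\log n)}$. This is at least $2^{-\kappa/D}n^{-O(1)}$ for large $b$. ◀

**Proof of Lemma 8.** By (F2), we may assume that $G$ is reduced, since this leaves $\tau-(2\lambda-\nu)$ unchanged. Take $X$ from (F3). Let $I$ be the set of isolated vertices of $G-X$. In this proof, a *component* is a component of $G-X$ with at least two vertices. Let $H$ be the bipartite graph between $I$ and $X$. By Hall's theorem, $\nu(H)=|I|$.

Every cover of a component $K$ has at least $\lceil|K|/2\rceil$ vertices, and we call a cover of that size *tight*. For odd $K$, the bound holds because a cover contains some $v$ and $K-v$ has a perfect matching. By (F2) and (F3),
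$$2\lambda-\nu=n-\nu=|I|+\sum_K\lceil|K|/2\rceil.$$

For $Y\subseteq X$, say that a vertex of $K$ is *forced* if it has a neighbor in $X\setminus Y$. Let $\mathrm{ex}_K(Y)$ be the size of a smallest cover of $K$ containing all forced vertices, minus $\lceil|K|/2\rceil$. This quantity is nonnegative and does not increase when $Y$ grows. Lemma 2 gives
$$\tau(G)-(2\lambda-\nu)=\min\Big\{r(Y)+\sum_K\mathrm{ex}_K(Y):\ Y\subseteq X\text{ covers }G[X]\Big\},$$
and the minimum is attained by a flat $Y^*$.

*Constraints.* Let $K$ be odd. Call $Q\subseteq K$ *blocking* if no tight cover contains $Q$. As observed in [10], every blocking set has a blocking subset of size at most three.

To see this, fix $v\in Q$ and a perfect matching of $K-v$. A tight cover containing $v$ uses exactly one end of each matching edge, so these covers are the solutions of a 2-CNF formula. The vertices of $Q\setminus\{v\}$ add unit clauses. If a 2-CNF formula with unit clauses is unsatisfiable, then it remains so with at most two of the unit clauses. The same formulas let us test whether a set is blocking and find tight covers in polynomial time. For the empty set, we try all $v$.

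For each odd $K$, add an isolated vertex $z_K$ to the $X$-side of $H$. Adding $z_K$ to a set raises its rank by one and takes flats to flats. For each blocking $Q\subseteq K$ with $|Q|\le3$, and each choice of one neighbor in $X$ for every vertex of $Q$, create the constraint consisting of $z_K$ and the chosen neighbors. Then $\mathrm{ex}_K(Y)=0$ if and only if $Y$ meets all constraints of $K$.

The flat $Y^*\cup\{z_K:\mathrm{ex}_K(Y^*)>0\}$ has rank at most $\kappa$ and meets all constraints. Apply Theorem 7 with $d=4$ to obtain $\mathcal G$, and suppose that it succeeds for this flat.

*The graph $G'$.* Discard every odd $K$ whose vertex $z_K$ occurs in no member of $\mathcal G$. For each $S\in\mathcal G$ with $S\subseteq X$, add a clique $\{v_{S,x}:x\in S\}$ and join $v_{S,x}$ to $x$. Let
$$\Gamma=\sum_{K\text{ discarded}}\lceil|K|/2\rceil-\sum_{S\in\mathcal G,\,S\subseteq X}(|S|-1).$$
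Since $Y^*$ meets each such $S$, its clique can be covered with $|S|-1$ vertices. Hence $\tau(G')\le\tau(G)-\Gamma$.

The graph $G'$ has a matching that saturates $I$ and has $\lfloor|K|/2\rfloor$ edges in each remaining component. At most $4|\mathcal G|$ odd components remain, so $\tau(G')-\nu(G')\le\kappa+7|\mathcal G|\le\kappa D^{O(1)}$.

*Lifting.* Take a cover of $G'$. Whenever it contains a whole added clique, exchange one vertex $v_{S,x}$ for $x$. Its intersection $Y$ with $X$ now meets every $S\in\mathcal G$ with $S\subseteq X$.

The flat $\mathrm{cl}(Y)\cup\{z_K:K\text{ not discarded}\}$ thus meets all members of $\mathcal G$. By Lemma 4 it meets all constraints, so $\mathrm{ex}_K(\mathrm{cl}(Y))=0$ for every discarded $K$. Use $\mathrm{cov}(\mathrm{cl}(Y))$ on $X\cup I$, the given cover on the remaining components, and suitable tight covers on the discarded ones. By Lemma 2, this is a cover of $G$ whose size exceeds that of the given cover by at most $\Gamma$. ◀

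**Proof of Lemma 9.** Apply Theorem 7 with $d=2$ to the edges inside $C$, and suppose that it succeeds for an optimal flat in (1). Replace these edges by the pairs in $\mathcal G$, and delete every vertex that forms a singleton in $\mathcal G$. Let $C'$ be the rest of $C$. Deleting a vertex of $C$ does not increase $r(C)=|C|-\nu(H)$.

If $j$ vertices were deleted, the optimal flat shows that $\tau(G')\le\tau(G)-j$. Conversely, take a cover of $G'$, add the $j$ vertices, and let $Y$ be its intersection with $C$. By Lemma 4, $\mathrm{cl}(Y)$ covers $G[C]$. By Lemma 2, $\mathrm{cov}(\mathrm{cl}(Y))$ is a cover of $G$ that is no larger. ◀

**Proof of Lemma 10.** The algorithm moves vertices into the cover and deletes them, and the lifting adds them back. Isolated vertices are simply removed. It repeats the following round.

1. Make the graph reduced using (F2), and compute a matching $M$ of $H$ saturating $I$. Let $B$ be the set of unmatched vertices.
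2. Repeat $D\kappa$ times: find $u\in I$ for which `Probe`$(N(u),B,D)$ is heavy, record $(u,F,R)$, and add $R$ to $B$. If at some point there is no such $u$, stop the algorithm.
3. Choose a recorded triple uniformly at random. Move $F$ into the cover with probability $1/D$, and otherwise move $u$ into the cover.

Since $B$ contains the unmatched vertices, no probe is dead.

Let $\mu=\tau-\lambda$ and $\rho=\tau-\nu(H)$ in the current graph. Initially $0\le\mu\le\rho\le r(C)\le\kappa$. A move is *correct* if the moved set lies in a minimum cover. A correct move of $j$ vertices lowers $\tau$ by $j$, and it lowers $\lambda$ and $\nu(H)$ by at most $j$. It therefore raises neither $\mu$ nor $\rho$. By (F2), a correct nonempty move in a reduced graph lowers $\mu$ by at least $1/2$.

We claim that, from any graph with $\rho\le\kappa$, all moves are correct with probability at least
$$(1-1/D)^{4\mu}\,D^{-\rho/D}.$$
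We use induction on the number of vertices. The claim is clear if the algorithm stops. Otherwise, by (1), there is a minimum cover $\mathrm{cov}(Y)$ in which $Y$ is a flat with $|\partial Y|=r(Y)=\rho\le\kappa$. The recorded risk sets are pairwise disjoint, so the chosen one avoids $\partial Y$ with probability at least $1-1/D$. In that event there are two cases.

* If $u\in\mathrm{cov}(Y)$, then moving $u$ is correct. It is chosen with probability $1-1/D$.
* Otherwise $N(u)\subseteq Y$, and $F\subseteq Y$ by Lemma 5. Moving $F$ is correct and lowers $\rho$ by $r(F)\ge D$. It is chosen with probability $1/D$.

In both cases $\mu$ drops by at least $1/2$, and the claim follows. The loss is therefore $O(\kappa\log D/D)$.

Suppose that the algorithm stops after correct moves. The number of unmatched vertices is $|C|-|I|=2\rho-2\mu\le2\kappa$. Protect the edges of $M$ that meet $B\cup P$, of which there are at most $D^2\kappa+\kappa$. For every $s\in I$, the probe of $N(s)$ is light. It returns a flat $F_s\supseteq N(s)$ with $\partial F_s\subseteq B$ and $|\partial F_s|=r(F_s)<D$, which gives $(*)$. ◀

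**Proof of Lemma 11.** All neighborhoods refer to $H$. Since the edges outside $H$ lie inside $P$,
$$\tau(G)=\min\{|Y|+\tau(H-Y): Y\subseteq P\text{ covers }G[P]\}.\tag{3}$$
Write matching edges as $uy$ with $u\in I$ and $y\in C$. Call an unprotected edge $uy$ *essential* if, for some $Y\subseteq P$, both $u$ and $y$ lie in every minimum cover of $H-Y$.

*Folding an edge that is not essential.* Let $H'$ be the folded graph, and let $Y\subseteq P$. A cover of $H'-Y$ contains all remaining neighbors of $u$ or all remaining neighbors of $y$. Adding $y$ or $u$, respectively, gives a cover of $H-Y$. Conversely, some minimum cover of $H-Y$ contains exactly one of $u$ and $y$, and removing that vertex gives a cover of $H'-Y$. Hence $\tau(H'-Y)=\tau(H-Y)-1$ for all $Y\subseteq P$. Folding therefore preserves the minimizers in (3). We lift a cover by taking its intersection $Y$ with $P$ and adding a minimum cover of the original $H-Y$.

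Folding also preserves $(*)$, with $F_s\setminus\{y\}$ in place of $F_s$. Indeed, suppose that $x\in I$ has $N(x)\subseteq F_s$ and gains new neighbors. Then $y\in F_s$. As $y$ is not a fault, $N(u)\subseteq F_s$, so the new neighbors of $x$ lie in $F_s$.

Let $\sigma\le2D^2\kappa$ be the number of protected edges. We show how to find an edge that is not essential whenever more than $\sigma(D-1)^2$ edges are unprotected. When this process ends, the graph has at most $2\sigma D^2+2\kappa\le5D^4\kappa$ vertices.

Draw a generic matrix $A$ for the current $H$. For $x\in I$, let $b_x$ be the image of the $x$-th unit vector in $\mathbb Q^I$ modulo the columns of $A$ indexed by $C\setminus P$. For an unprotected edge $e=uy$, let
$$U_e=\mathrm{span}\{b_x\otimes a_v\otimes a_y:\ x\in N(y),\ v\in N(u)\}.$$

*The spaces $U_e$ lie in a space of dimension at most $\sigma(D-1)^2$.* For each protected end $s\in I$, let $O_s=\mathrm{span}\{a_v:v\in F_s\}$. By Lemma 2, $\dim O_s\le D-1$.

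Fix an unprotected $e=uy$. Let $Q$ be the set of vertices $q_0$ that start a sequence $q_0,\dots,q_j=u$ of $I$-ends of unprotected edges, with each $q_i$ adjacent to $\bar q_{i+1}$. Let $S_e$ be the set of protected $I$-ends with a neighbor in $\bar Q$. Then $N(\bar Q)\subseteq Q\cup S_e$, the set $\bar Q$ avoids $P$, and $A[Q,\bar Q]$ is nonsingular. The columns indexed by $\bar Q$ thus show that $b_x\in\mathrm{span}\{b_s:s\in S_e\}$ for every $x\in N(y)$.

Each $s\in S_e$ is adjacent to some $\bar q_0$, so $\bar q_0\in F_s$. Applying $(*)$ along the sequence gives $N(q_0),\dots,N(q_j)\subseteq F_s$. In particular $N(u)\subseteq F_s$. Hence
$$U_e\subseteq\sum_s b_s\otimes O_s\otimes O_s,$$
where $s$ ranges over all protected $I$-ends.

If more than $\sigma(D-1)^2$ edges are unprotected, some $U_e$ is therefore contained in the sum of the others. We can find it by Gaussian elimination.

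*Such an edge is not essential.* Suppose that $e=uy$ is essential, with witness $Y$. By (F1), there are vertices $x\in N(y)$ and $v\in N(u)$ that are exposable in $H-Y$. Let $A_Y=A[I,C\setminus Y]$. Since $A$ is generic, a vertex of $H-Y$ is exposable if and only if some vector in the left or right kernel of $A_Y$ is nonzero at that vertex.

Choose $\omega$ in the left kernel with $\omega_x\ne0$. Choose $\xi$ in the right kernel with $\xi_v\ne0$, and extend it by zero on $Y$.

Fix a minimum cover $W$ of $H-Y$, and let $Z$ be the set of $C$-ends of the edges of $M$ that lie inside $W$. Then $y\in Z$. The matching $M$ sends $I\setminus W$ into $(Y\cup W)\setminus Z$. A maximum matching of $H-Y$ sends $I\cap W$ into $C\setminus(Y\cup W)$. Together they saturate $I$ and avoid $Z$, so $A[I,C\setminus Z]$ has full row rank. There is therefore a vector $\zeta$ with $A\zeta=0$ that is nonzero at $y$ and zero on $Z\setminus\{y\}$.

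The rule $b_{x'}\otimes a_{v'}\otimes a_{y'}\mapsto\omega_{x'}\xi_{v'}\zeta_{y'}$ defines a linear functional, because $\omega$ annihilates the columns indexed by $C\setminus P$ and $A\xi=A\zeta=0$. This functional is nonzero on $U_e$.

Suppose it is nonzero on $U_{e'}$ for another unprotected edge $e'=u'y'$. Then both $y'$ and $u'$ have exposable neighbors in $H-Y$, so both lie in $W$ by (F1). This gives $y'\in Z\setminus\{y\}$ and $\zeta_{y'}=0$, a contradiction. Hence $U_e$ is not contained in the sum of the other spaces. ◀
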